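\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Almost periodic parabolic systems with state-dependent impulses: non-smoothing jumps and beating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We consider semilinear parabolic equations in a Banach space with impulses at state-dependent moments. In the absence of beating, we obtain a unique almost periodic solution without assuming that the jumps are smoothing, and we find the exact range of regularity exponents for which this is possible. For solutions with bounded beating and non-degenerate jumps, we show that almost periodicity is equivalent to periodicity of the number of hits, under a separation condition of optimal order, and we give an existence criterion. An example shows that beating can destroy all almost periodic solutions, even those in the sense of Besicovitch.
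\end{abstract}

\begin{keyword}
Wexler almost periodic solution \sep sectorial operator \sep state-dependent impulses \sep beating
\end{keyword}

\end{frontmatter}

\section{Introduction}

\noindent The theory of almost periodic impulsive equations goes back to Halanay and Wexler \cite{HW}; see \cite{SP} for its later development. Two difficulties arise when the moments of impulses depend on the state. Different solutions jump at different times, so they cannot be compared in the uniform norm. Moreover, one solution may hit the same impulse surface several times, which is called beating. In finite dimensions, the first difficulty is handled by a reduction to fixed moments known as $B$-equivalence \cite{Akh,AP}; see \cite{Akh26} for a recent version with delays. Beating is usually excluded by suitable conditions \cite{SP,SPT}.

We study the system
\begin{eqnarray}
& & x'+(A+A_1(t))x=f(t,x),\quad t\ne\tau_j(x), \label{eq}\\[1mm]
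& & x(t+0)-x(t)=B_jx(t)+g_j(x(t)),\quad t=\tau_j(x(t)),\ j\in\Z, \label{imp}
\end{eqnarray}
where $A$ is a sectorial operator in a Banach space $X$ and the phase space is $X^\alpha=D(A^\alpha)$. For $B_j=0$, Hakl, Pinto, Tkachenko and Trofimchuk \cite[Theorem 8]{HPTT} proved that a ball of $X^\alpha$ contains a unique almost periodic solution. They assume that the linear part has an exponential dichotomy, that $A_1$ and $f$ are Lipschitz in $t$, and that the Lipschitz constants of $f,g_j,\tau_j$ in $x$ are all sufficiently small. They also assume that there is no beating, and that the jumps are smoothing: the $g_j$ map the ball into a bounded subset of $D(A)$. The last condition excludes pointwise impulses such as harvesting. Referring to \cite{TrSP}, they raise the question of almost periodic regimes with beating.

Tkachenko \cite{Tk} added the terms $B_jx$ and obtained an exponentially stable almost periodic solution, again for small Lipschitz constants and without beating. In that work the $B_j$ act in the scale of fractional power spaces, and already in the linear theory the $g_j$ are smoother than the phase space. It also discusses unbounded $B_j$, which we do not consider. Stability, delay systems and Lotka--Volterra models with state-dependent impulses are treated in \cite{DT15,DT16,DT18}.

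Our first main result is Theorem \ref{main} in the third section. It shows that the smoothing assumption of \cite{HPTT} can be deleted: $B_j$ and $g_j$ need only act in $X^\alpha$. Only the Lipschitz constant $N$ of the surfaces has to be small, while those of $f$ and $g_j$ obey the explicit inequality $K_1L_f+K_2L_g<1$ familiar from the case of fixed moments. More generally, let the equation be $\nu$-H\"older in $t$, and let the jumps preserve $X^\gamma$, $\gamma\ge\alpha$. The theorem holds if $\nu=1$, and also if $\nu>\alpha$ and $\gamma>\alpha$.

The second main result, Theorem \ref{beat}, addresses the question about beating. Suppose that $\gamma>\alpha$ and that a solution hits the $j$-th surface $n_j\le m$ times, at moments separated by a large multiple of $N^{1/(1+\alpha-\gamma)}$. Then it is determined by the sequence $\{n_j\}$. If its jumps stay away from zero, it is almost periodic exactly when $\{n_j\}$ is periodic. We give a criterion for the existence of such solutions, and every number of hits occurs already for the heat equation.

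In the fourth section we show that the theorem of \cite{HPTT} becomes false if the no-beating hypothesis is simply omitted. We also show that our range of $(\nu,\gamma)$, the exponent $1/(1+\alpha-\gamma)$ and the threshold $1$ cannot be improved. We do not optimize the bound on $N$, and we do not treat unbounded sequences $\{n_j\}$.

The proof in \cite{HPTT} follows \cite{RT} and uses a map on sequences of hitting points. We borrow instead the idea of reduction to fixed moments from \cite{Akh,AP}. In its usual form, that reduction integrates the equation backwards and uses a bound on the vector field, and neither is available here. We therefore enclose each surface in a time window which is short, but much longer than the spread of the surface. Parabolic smoothing on both sides of the jumps then replaces the smoothing by $g_j$.

\section{Definitions and auxiliary results}

\subsection{Almost periodicity}

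\noindent We use the terminology of \cite{HPTT}. A strictly increasing sequence $\{S_i\}$ is {\it strongly almost periodic} if $\{S_i-a'i\}$ is almost periodic for some $a'>0$. A bounded function $u$ with values in a Banach space is {\it W-almost periodic} if, for such a sequence, it is uniformly continuous on the disjoint union of the intervals $(S_i,S_{i+1})$ and, for each $\eps>0$, there is a relatively dense set of $r$ such that
$$|u(t+r)-u(t)|<\eps\quad\mbox{whenever}\quad \inf_i|t-S_i|\ge\eps.$$
Such a function is Stepanov almost periodic: for each $\eps>0$, the inequality $\sup_t\int_t^{t+1}|u(s+r)-u(s)|ds<\eps$ holds for a relatively dense set of $r$. Hence it is also Besicovitch almost periodic, that is, a limit of trigonometric polynomials in the seminorm $\limsup_{T\to\infty}(2T)^{-1}\int_{-T}^T|u|\,dt$.

We need one consequence of Bochner's compactness criterion \cite{LZ}. Take finitely many almost periodic sequences and Bohr almost periodic functions, numbers $a,\eps>0$ and an integer $p\ge1$. Then there is a relatively dense set of $q\in p\Z$ such that $q$ is an $\eps$-almost period of all the sequences and $aq$ is an $\eps$-almost period of all the functions. We call such $q$ a {\it common $\eps$-almost period}.

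\subsection{The impulsive system and the itineraries of its solutions}

\noindent Fix $\alpha\in[0,1)$ and $\rho>0$. Our hypotheses are as follows.

\vspace{1mm}
\noindent{\bf (H1)} The operator $A$ is sectorial and its spectrum lies in the open right half-plane. We write $|x|_\alpha=|A^\alpha x|$ and $U=\{x\in X^\alpha:|x|_\alpha\le\rho\}$.

\vspace{1mm}
\noindent{\bf (H2)} The functions $t\mapsto A_1(t)\in L(X^\alpha,X)$ and $t\mapsto f(t,\cdot)$ are Bohr almost periodic. The sequences $B_j\in L(X^\alpha)$, $g_j(\cdot)$ and $\tau_j(\cdot)-aj$, where $a>0$, are almost periodic. Here $f(t,\cdot):U\to X$, $g_j:U\to X^\alpha$ and $\tau_j:U\to\R$ are measured in the supremum norm. The points $t_j=\tau_j(0)$ satisfy $0<\theta\le t_{j+1}-t_j\le\Theta$.

\vspace{1mm}
\noindent{\bf (H3)} For $x,y\in U$ we have $|f(t,x)|\le f_*$, $|g_j(x)|_\alpha\le g_*$ and
$$|f(t,x)-f(t,y)|\le L_f|x-y|_\alpha,\qquad |g_j(x)-g_j(y)|_\alpha\le L_g|x-y|_\alpha,$$
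$$|\tau_j(x)-\tau_j(y)|\le N|x-y|_\alpha.$$

\noindent{\bf (H4)} There are $\nu\in(0,1]$, $\gamma\in[\alpha,1)$ and $H>0$ such that $\|A_1(t)\|+\|B_j\|\le H$ and
\begin{eqnarray*}
& & \|A_1(t)-A_1(s)\|+|f(t,x)-f(s,x)|\le H|t-s|^\nu,\quad x\in U,\\
& & |B_jx|_\gamma+|g_j(x)|_\gamma\le H(1+|x|_\gamma),\quad x\in U\cap X^\gamma.
\end{eqnarray*}
The last inequality asks for no gain of regularity, and for $\gamma=\alpha$ it is no restriction. By homogeneity, it implies that the $B_j$ are uniformly bounded on $X^\gamma$. We put $\sigma=\gamma-\alpha$. Except in Section \ref{sharp}, we assume that
\begin{equation}\label{range}
\nu=1\qquad\mbox{or}\qquad \min\{\nu,\gamma\}>\alpha .
\end{equation}
Set $J_j=I+B_j+g_j$ and $\Gamma_j=\{(\tau_j(x),x):x\in U\}$. We always take $0<N\le\theta/(8\rho)$, so that $|\tau_j-t_j|\le N\rho\le\theta/8$.

\begin{definition}
Let $u$ be a left-continuous function from an interval to $U$. A hit of $\Gamma_j$ is a moment $T$ with $T=\tau_j(u(T))$. We call $u$ a solution of (\ref{eq}), (\ref{imp}) if its hits have no finite limit point, $u$ is a classical solution of (\ref{eq}) between hits, and $u(T+0)=J_j(u(T))$ at every hit of $\Gamma_j$ other than the right endpoint of the interval. Limits are taken in $X^\alpha$.
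\end{definition}

As in \cite{HPTT}, landing on $\Gamma_j$ by a jump does not cause another jump at the same instant. A solution $u:\R\to U$ hits every $\Gamma_j$. Otherwise $t-\tau_j(u(t))$ would be continuous on $[t_j-\theta/4,t_j+\theta/4]$ and would change sign without vanishing. If $n_j\ge1$ is the number of hits of $\Gamma_j$, we call $n=\{n_j\}$ the {\it itinerary} of $u$. We say that $u$ is {\it $\delta$-separated} if its hits are at least $\delta$ apart.

The absence of beating is understood in the sense in which it is used in \cite{HPTT}:

\vspace{1mm}
\noindent{\bf (NB)} If a solution hits $\Gamma_j$ at the point $(T,y)$, then the solution of the differential equation issuing from $(T,J_j(y))$ does not meet $\Gamma_j$ at any $t>T$ while it stays in $U$.

\subsection{Dependence of the parabolic flow on the initial and final moments}

\noindent We extend $f(t,\cdot),g_j,\tau_j$ to $X^\alpha$ by composing them with the radial retraction onto $U$. This preserves their bounds and at most doubles their Lipschitz constants. Also,
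\begin{equation}\label{ext}
|g_j(x)-g_j(y)|_\alpha\le L_g\bigl(|x-y|_\alpha+{\rm dist}(x,U)+{\rm dist}(y,U)\bigr).
\end{equation}
Put $F(t,x)=f(t,x)-A_1(t)x$, and let
$$\Phi(t,s,x)=e^{-A(t-s)}x+Q(t,s,x),\qquad Q(t,s,x)=\int_s^te^{-A(t-\xi)}F(\xi,\Phi(\xi,s,x))\,d\xi,$$
be the solution of $u'+Au=F(t,u)$, $u(s)=x$. It exists for all $t\ge s$ and is classical for $t>s$ \cite[Section 3.3]{H}. When $f=0$ we denote it by $E(t,s)x$. We use the estimates \cite[Section 1.4]{H}
\begin{equation}\label{sg}
\|A^\omega e^{-Ar}\|\le Cr^{-\omega}\quad(\omega\ge0),\qquad \|(e^{-Ah}-I)A^{-\mu}\|\le Ch^\mu\quad(0\le\mu\le1).
\end{equation}
We also use the singular Gronwall inequality \cite[Section 7.1]{H}: if $z\ge0$ is integrable on a bounded interval $(0,l)$ and $z(r)\le c_1r^{-\mu}+c_2\int_0^r(r-\xi)^{-\alpha}z(\xi)d\xi$ with $0\le\mu<1$, then $z(r)\le Cc_1r^{-\mu}$, where $C=C(c_2,\alpha,\mu,l)$.

\begin{lemma}\label{flow}
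Let $|x|_\alpha,|\tilde x|_\alpha\le R$, $r=t-s\in(0,2\Theta]$ and $h\in[0,2\Theta]$. The following estimates hold with $C$ depending on $R$.

(a) We have $|Q(t,s,x)|_\alpha\le Cr^{1-\alpha}$, $|Q(t,s,x)|_\gamma\le C$ and
$$|Q(t,s,x)-Q(t,s,\tilde x)|_\alpha\le Cr^{1-\alpha}|x-\tilde x|_\alpha,\qquad |Q(t+h,s,x)-Q(t,s,x)|_\alpha\le Ch^{(1-\alpha)/2}.$$
Changing $F(t,x)$ by at most $\eps(1+|x|_\alpha)$, $\eps\le1$, changes $\Phi$ by at most $C\eps$ in $X^\alpha$.

(b) If $\omega\in\{0,\sigma\}$ and $|x|_{\alpha+\omega}\le R$, then $|\Phi(t+h,s,x)-\Phi(t,s,x)|_\alpha\le Chr^{\omega-1}$.

(c) If $|x|_\gamma\le R$, then $|\Phi(t,s-h,x)-\Phi(t,s,x)|_\alpha\le Chr^{\sigma-1}$.
\end{lemma}

\begin{proof}
(a) By the Gronwall inequality, $\Phi$ is bounded, is Lipschitz in $x$, and depends on $F$ as stated. The bounds on $Q$ follow by inserting (\ref{sg}) in its definition.

(b) Take $s=0$, and write $u(t)=\Phi(t,0,x)$ and $\psi(t)=F(t,u(t))$. For $\mu\in[0,1]$, let $P(\mu)$ be the assertion that, for some $c\in(0,1)$ and all $l\in(0,4\Theta]$,
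$$|u(t+h)-u(t)|_\alpha\le Cl^\omega(h/l)^\mu,\qquad cl\le t\le t+h\le l.$$
Since $\omega\le1-\alpha$, part (a) and (\ref{sg}) give $P(0)$.

Suppose that $P(\mu)$ holds with $\mu\le\nu$. Then $|\psi(t)-\psi(\xi)|\le C(|t-\xi|/l)^\mu$ on $[cl,l]$. For $(1+c)l/2\le t\le t+h\le l$, we write
\begin{eqnarray*}
u(t+h)-u(t)&=&(e^{-Ah}-I)e^{-A(t-cl)}u(cl)+\int_{t-cl}^{t-cl+h}e^{-A\xi}\psi(t)\,d\xi\\
& &+\int_{cl}^t(e^{-Ah}-I)e^{-A(t-\xi)}(\psi(\xi)-\psi(t))\,d\xi+\int_t^{t+h}e^{-A(t+h-\xi)}(\psi(\xi)-\psi(t))\,d\xi.
\end{eqnarray*}
By (a), $|u(cl)|_{\alpha+\omega}\le C$, so the first two terms are bounded in $X^\alpha$ by $Chl^{\omega-1}$. Let $0\le\mu'\le1$ and $\mu'<\mu+1-\alpha$. The last two terms are bounded by
$$Ch^{\mu'}l^{-\mu}\int_0^l\xi^{\mu-\alpha-\mu'}d\xi+Cl^{-\mu}h^{\mu+1-\alpha}\le Cl^{1-\alpha}(h/l)^{\mu'}.$$
Hence $P(\mu')$ holds. As $\nu>\alpha$, finitely many steps give $P(\mu)$ for some $\mu\in(\alpha,\nu]$, and one more gives $P(1)$. Thus the local Lipschitz constant of $u$ at $t$ is at most $Ct^{\omega-1}$, which proves (b).

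(c) If $\sigma=0$, then $\nu=1$. The function $t\mapsto\Phi(t-h,s-h,x)$ starts from $(s,x)$ and solves the equation with right-hand side $F(t-h,\cdot)$. By (a), it differs from $\Phi(t,s,x)$ by at most $Ch$. By (b), it differs from $\Phi(t,s-h,x)$ by at most $Ch/r$.

If $\sigma>0$, let $z(t)=\Phi(t,s-h,x)-\Phi(t,s,x)$. Then $z(s)=(e^{-Ah}-I)x+Q(s,s-h,x)$, and the last term is $O(h)$ in $X$. Therefore $|e^{-Ar}z(s)|_\alpha\le Ch(r^{\sigma-1}+r^{-\alpha})\le Chr^{\sigma-1}$. The Gronwall inequality with $\mu=1-\sigma$ completes the proof. \hfill$\square$
\end{proof}

\subsection{The linear system with fixed moments}

\noindent Fix an integer $m\ge1$ and a sequence $n=\{n_j\}$ with values in $\{1,\dots,m\}$. Consider the problem
\begin{equation}\label{lin}
w'+(A+A_1(t))w=\varphi(t),\qquad w(t_j+0)=(I+B_j)^{n_j}w(t_j)+\zeta_j.
\end{equation}
We write $\|w\|=\sup_t|w(t)|_\alpha$ and assume the following.

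\vspace{1mm}
\noindent{\bf (H5)} For every bounded piecewise continuous $\varphi:\R\to X$ and every bounded sequence $\zeta_j\in X^\alpha$, problem (\ref{lin}) has a unique bounded mild solution, and $\|w\|\le K_1\sup|\varphi|+K_2\sup|\zeta_j|_\alpha$.

\vspace{1mm}
This holds when the homogeneous problem has an exponential dichotomy in $X^\alpha$, the solution being given by the Green function; see \cite[Section 2.3]{HPTT} and \cite[Section 3]{Tk}. For $B_j=0$, the hypothesis does not depend on $n$, and one can use the constants $K_1(\alpha),K_2(\alpha)$ of \cite{HPTT}.

By {\it structural constants} we mean the operator $A$ and the numbers $\alpha,\gamma,\nu,\rho,\theta,\Theta,H,L_f,L_g,f_*,g_*,m,K_1,K_2$. For $0<\eta<\theta/4$, put $s_j^\pm=t_j\pm\eta$. The intervals $(s_j^-,s_j^+]$ are called {\it windows}. Below, $C$ depends only on the structural constants, and $C_\eta$ may also depend on $\eta$.

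\begin{lemma}\label{linear}
Add to (\ref{lin}) a bounded piecewise continuous forcing term $\psi$ that vanishes outside the windows, and bounded jumps $w(s_j^++0)-w(s_j^+)=r_j$. The resulting problem has a unique bounded solution, and
$$\|w\|\le K_1\sup|\varphi|+K_2\sup|\zeta_j|_\alpha+C\bigl(\sup|r_j|_\alpha+\eta^{1-\alpha}\sup|\psi|\bigr).$$
\end{lemma}

\begin{proof}
On each $(t_j,t_{j+1}]$, let $z$ solve the problem with only the added data and with $z(t_j+0)=0$. By (\ref{sg}) and the Gronwall inequality, $\|z\|\le C(\sup|r_j|_\alpha+\eta^{1-\alpha}\sup|\psi|)$. A function $w$ solves the new problem if and only if $w-z$ solves (\ref{lin}) with $\zeta_j+(I+B_j)^{n_j}z(t_j)$ in place of $\zeta_j$. Now apply (H5). \hfill$\square$
\end{proof}

\subsection{Passage through a window}

\noindent If $m=1$, put $\delta=0$. If $m\ge2$, assume that $\sigma>0$ and put
\begin{equation}\label{delta}
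\delta=DN^{1/(1-\sigma)}.
\end{equation}
We choose first $\eta$ small, then $D$ large, and then $N$ small. The symbol $o(1)$ denotes a number, or an element of $X^\alpha$, that can be made arbitrarily small by such a choice, uniformly in all other variables for given structural constants. For instance, with $h_0=N\rho+m\delta$, the quantities $C\eta^{1-\alpha}$ and $C_\eta h_0$ are $o(1)$. For $m\ge2$, so is $C_\eta N\delta^{\sigma-1}=C_\eta D^{\sigma-1}$. We assume that $h_0<\eta/4$.

Given $j$ and $x\in U$, set $T_0=s_j^-$ and $x_0=x$. For $k=1,\dots,n_j$, consider the equations
\begin{equation}\label{rec}
T_k=\max\{T_{k-1}+\delta,\ \tau_j(y_k)\},\qquad y_k=\Phi(T_k,T_{k-1},x_{k-1}),\qquad x_k=J_j(y_k).
\end{equation}
They describe a motion through the window that is forced to jump exactly $n_j$ times. For $k=1$, the maximum always equals $\tau_j(y_1)$. We compare this motion with the linear one by means of
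$$y=E(t_j,s_j^-)x,\qquad G_j(x)=x_{n_j}-(I+B_j)^{n_j}y,\qquad R_j(x)=\Phi(s_j^+,T_{n_j},x_{n_j})-E(s_j^+,t_j)x_{n_j}.$$
Finally, let $M=\sup_{t\ge0}\|e^{-At}\|$, $b_*=\max\{1,\sup_j\|I+B_j\|\}$ and
$$\ell_0=0,\qquad \ell_{k+1}=M(b_*+L_g)\ell_k+L_gb_*^k.$$
The sequence $\ell_k$ is nondecreasing, $\ell_1=L_g$, and $\ell_m=O(L_g)$ as $L_g\to0$.

\begin{lemma}\label{window}
Equations (\ref{rec}) have a unique solution, and $|T_k-t_j|\le h_0$ for $k\ge1$. Moreover:

(i) We have $y_k=J_j^{k-1}(y)+o(1)$, $x_k=J_j^k(y)+o(1)$ for $k\ge1$, and $R_j(x)=o(1)$. If $\sigma>0$, then
\begin{equation}\label{short}
\Phi(t,T_k,x_k)=x_k+o(1),\qquad k\ge1,\quad 0\le t-T_k\le2h_0.
\end{equation}

(ii) Let $\Delta$ denote the difference of the quantities generated by two points of $U$. Let $d$ be the largest distance from $U$ of the points $y_k$ generated by either of them. Then
$$|\Delta T_k|\le CN|\Delta x|_\alpha,\qquad |\Delta x_k|_\alpha\le C|\Delta x|_\alpha,\qquad |\Delta R_j|_\alpha\le o(1)|\Delta x|_\alpha,$$
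$$|\Delta G_j|_\alpha\le\ell_m|\Delta y|_\alpha+o(1)|\Delta x|_\alpha+Cd.$$

(iii) Let $q$ be a common $\eps$-almost period of the data in (H2), with $\eps$ small. Keep $T_0,x_0,n_j$, and replace $F,J_j,\tau_j$ by $F(\cdot+aq,\cdot)$, $J_{j+q}$, $\tau_{j+q}-aq$. Then $T_k,y_k,x_k$ and $\Phi(s_j^+,T_{n_j},x_{n_j})$ change by $O(\eps)$.
\end{lemma}

\begin{proof}
Every solution of the first $k$ equations satisfies $|T_k-t_j|\le h_0$ and $|x_k|_\alpha+|y_k|_\alpha\le C$. Since $T_1-T_0\ge\eta/2$, Lemma \ref{flow}(a) and (H4) also give $|x_k|_\gamma+|y_k|_\gamma\le C_\eta$ for $k\ge1$.

By Lemma \ref{flow}(b), the function $\Phi(t,T_0,x)$ is Lipschitz in $t$ for $t-T_0\ge\eta/2$, with constant $C_\eta$. For $k\ge2$, Lemma \ref{flow}(b),(c) shows that $\Phi(t,s,x_{k-1})$ is Lipschitz in $(t,s)$ for $t-s\ge\delta$, with constant $C_\eta\delta^{\sigma-1}$. Here $t$ and $s$ range over the window. If $\Lambda$ is the largest of these constants, then $N\Lambda=o(1)$. Hence the equation for $T_k$ is a fixed point problem for a contraction. The contraction acts on $[t_j-h_0,t_j+h_0]$ if $k=1$, and on $[T_{k-1}+\delta,t_j+h_0]$ if $k\ge2$. This proves existence and uniqueness.

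(i) For $|h|\le h_0$, we have $\|e^{-A(\eta+h)}-e^{-A\eta}\|\le Ch_0/\eta$. Lemma \ref{flow}(a) with $f=0$ gives $\|E(t,s)-e^{-A(t-s)}\|\le C(t-s)^{1-\alpha}$. Thus, in $L(X^\alpha)$,
\begin{equation}\label{norm}
\|e^{-A(T_1-T_0)}-E(t_j,s_j^-)\|+\|e^{-A(s_j^+-T_{n_j})}-E(s_j^+,t_j)\|=o(1).
\end{equation}
Since $Q=O(\eta^{1-\alpha})$ within the window, we obtain $y_1=y+o(1)$ and $R_j(x)=o(1)$. The bound $|x_k|_\gamma\le C_\eta$ and (\ref{sg}) give (\ref{short}). The remaining claims follow by induction, because $J_j$ is Lipschitz.

(ii) We have $\Delta T_0=0$ and
\begin{equation}\label{diff}
\begin{array}{l}
\Delta y_k=e^{-A(T_k-T_{k-1})}\Delta x_{k-1}+O\bigl(\eta^{1-\alpha}|\Delta x_{k-1}|_\alpha+\Lambda|\Delta T_k|+\Lambda|\Delta T_{k-1}|\bigr),\\[2mm]
|\Delta T_k|\le|\Delta T_{k-1}|+2N|\Delta y_k|_\alpha,\qquad |\Delta x_k|_\alpha\le C|\Delta y_k|_\alpha.
\end{array}
\end{equation}
As $N\Lambda=o(1)$, induction gives the stated bounds on $\Delta T_k$ and $\Delta x_k$. It also shows that the $O$-term is $o(1)|\Delta x|_\alpha$. By Lemma \ref{flow}(a),(c),
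$$\Delta\Phi(s_j^+,T_{n_j},x_{n_j})=e^{-A(s_j^+-T_{n_j})}\Delta x_{n_j}+O(\eta^{1-\alpha}+C_\eta N)|\Delta x|_\alpha.$$
Together with (\ref{norm}), this gives the bound on $\Delta R_j$.

Put $z_0=0$ and $z_k=\Delta x_k-(I+B_j)^k\Delta y$ for $k\ge1$. We claim that, for $0\le k<n_j$,
$$\Delta y_{k+1}=(I+B_j)^k\Delta y+e^{-A(T_{k+1}-T_k)}z_k+o(1)|\Delta x|_\alpha.$$
For $k=0$, this follows from (\ref{norm}) and (\ref{diff}). For $k\ge1$, we have $\sigma>0$ and $|(I+B_j)^k\Delta y|_\gamma\le C_\eta|\Delta x|_\alpha$. So $e^{-A(T_{k+1}-T_k)}$ moves this vector by at most $C_\eta h_0^\sigma|\Delta x|_\alpha$, and the claim follows from (\ref{diff}). Consequently,
$$z_{k+1}=(I+B_j)e^{-A(T_{k+1}-T_k)}z_k+\Delta g_j(y_{k+1})+o(1)|\Delta x|_\alpha.$$
By (\ref{ext}),
$$|z_{k+1}|_\alpha\le M(b_*+L_g)|z_k|_\alpha+L_gb_*^k|\Delta y|_\alpha+o(1)|\Delta x|_\alpha+Cd.$$
Since $\Delta G_j=z_{n_j}$, part (ii) is proved.

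(iii) Now let $\Delta$ denote the change caused by replacing the data. By Lemma \ref{flow}(a), relations (\ref{diff}) hold with additional terms $O(\eps)$, and $\Delta x_0=0$. The same induction applies. The value at $s_j^+$ is again estimated by Lemma \ref{flow}(a),(c). \hfill$\square$
\end{proof}

\section{Almost periodic solutions with and without beating}

\noindent We call $u:\R\to U$ a {\it model trajectory} for $n$ if it solves (\ref{eq}) except for jumps in the windows, and if these jumps are given by (\ref{rec}) with $x=u(s_j^-)$. We denote the corresponding quantities by $T_{j,k},y_{j,k},x_{j,k}$. Every $\delta$-separated solution with itinerary $n$ is a model trajectory, since its hits satisfy (\ref{rec}).

We first study model trajectories. They will be compared with solutions of the system with fixed moments
\begin{equation}\label{limit}
v'+(A+A_1(t))v=f(t,v),\qquad v(t_j+0)=J_j^{n_j}(v(t_j)).
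\end{equation}
For such a solution, put $v_{j,k}=J_j^k(v(t_j))$, $0\le k\le n_j$.

\begin{thm}\label{model}
Assume (H1)--(H5), (\ref{range}) and $K_1L_f+K_2\ell_m<1$, with $\sigma>0$ if $m\ge2$. Let $\kappa>0$. If $\eta,D,N$ are chosen as above, depending also on $\kappa$, then:

(a) there is at most one model trajectory for $n$;

(b) if $n$ is periodic, this trajectory is W-almost periodic in $X^\alpha$;

(c) if (\ref{limit}) has a solution on $\R$ with $\|v\|\le\rho-\kappa$ and $|v_{j,k}|_\alpha\le\rho-\kappa$ for all $j,k$, then the model trajectory exists, and $y_{j,k}=v_{j,k-1}+o(1)$, $x_{j,k}=v_{j,k}+o(1)$ for $k\ge1$.
\end{thm}

\begin{proof}
Given a model trajectory $u$, put $w=u$ outside the windows and
\begin{equation}\label{w}
w(t)=E(t,s_j^-)u(s_j^-)\ \mbox{ on }(s_j^-,t_j],\qquad w(t)=E(t,t_j)x_{j,n_j}\ \mbox{ on }(t_j,s_j^+].
\end{equation}
Let $\chi$ be the indicator of the complement of the windows. Then $w$ is bounded and solves
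\begin{equation}\label{red}
\begin{array}{l}
w'+(A+A_1(t))w=\chi(t)f(t,w),\\[1mm]
w(t_j+0)=(I+B_j)^{n_j}w(t_j)+G_j(w(s_j^-)),\qquad w(s_j^++0)=w(s_j^+)+R_j(w(s_j^-)).
\end{array}
\end{equation}
Conversely, take a solution of (\ref{red}) with values in $U$ outside the windows, and fill in the windows according to (\ref{rec}). The resulting function is continuous at $s_j^\pm$. It is a model trajectory provided that it stays in $U$.

Let $\mathfrak M$ consist of the bounded left-continuous functions $w:\R\to X^\alpha$ that are continuous except for jumps at $t_j$ and $s_j^+$, take values in $U$ outside the windows, and satisfy $w(t_j)=E(t_j,s_j^-)w(s_j^-)$. It is a complete metric space for $\|\cdot\|$. For $w\in\mathfrak M$, let $\mathcal Tw$ be the solution from Lemma \ref{linear} with
$$\varphi=\chi f(\cdot,w),\qquad \psi=0,\qquad \zeta_j=G_j(w(s_j^-)),\qquad r_j=R_j(w(s_j^-)).$$
Let $d(w)$ be the supremum of the distances from $U$ of the points $y_k$ generated by all the $w(s_j^-)$. Lemmas \ref{linear} and \ref{window}(ii) give
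\begin{equation}\label{contr}
\|\mathcal Tw-\mathcal T\tilde w\|\le L\|w-\tilde w\|+C(d(w)+d(\tilde w)),
\end{equation}
with $L=K_1L_f+K_2\ell_m+o(1)$. We may therefore take $L=(1+K_1L_f+K_2\ell_m)/2<1$.

(a) A model trajectory gives a fixed point $w$ of $\mathcal T$ with $d(w)=0$, and it is determined by $w$. So uniqueness follows from (\ref{contr}).

(b) Let $p$ be a period of $n$, and let $q\in p\Z$ be a common $\eps$-almost period of the data. Put $\tilde u=u(\cdot+aq)$. For small $\eps$, the jumps of $\tilde u$ in the $j$-th window are generated from $\tilde u(s_j^-)$ by the shifted data of Lemma \ref{window}(iii). Define $\tilde w$ from $\tilde u$ by (\ref{w}), computing $x_{j,n_j}$ from $\tilde u(s_j^-)$ with the original data.

Then $\tilde w\in\mathfrak M$, and $d(\tilde w)=O(\eps)$ by Lemma \ref{window}(iii). By the same lemma, $\tilde w$ solves (\ref{red}) up to errors $O(\eps)$ in the differential equation and in the jumps at $s_j^+$. Hence $\|\tilde w-\mathcal T\tilde w\|=O(\eps)$, and (\ref{contr}) gives $\|\tilde w-w\|=O(\eps)$. Lemma \ref{window}(ii),(iii) now yields, uniformly in $j$ and $k\ge1$,
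$$T_{j+q,k}-aq-T_{j,k}=O(\eps),\qquad x_{j+q,k}-x_{j,k}=O(\eps).$$

List the jump moments in increasing order as $\{S_i\}$, and put $P=n_1+\dots+n_p$. The shift $j\mapsto j+q$ corresponds to $i\mapsto i+q'$ with $q'=qP/p$, and these $q'$ are relatively dense. Thus $\{S_i-(ap/P)i\}$ and $\{u(S_i+0)\}$ are almost periodic. In particular, the second sequence is precompact in $X^\alpha$. By strong continuity of $e^{-Ar}$ and Lemma \ref{flow}(a), the functions
$$u_i(r)=\Phi(S_i+r,S_i,u(S_i+0)),\qquad 0\le r\le2\Theta,$$
are uniformly equicontinuous. Lemma \ref{flow}(a) and (H4) also give $u_{i+q'}-u_i=O(\eps^\nu)$.

Let $t\in(S_i,S_{i+1})$ be farther from the endpoints than a sufficiently large multiple of $\eps$. Then $t+aq\in(S_{i+q'},S_{i+q'+1})$, and
$$u(t+aq)-u(t)=u_{i+q'}(t-S_i+O(\eps))-u_i(t-S_i).$$
This tends to zero uniformly as $\eps\to0$, which proves (b).

(c) Let $\hat v(t)=E(t,s_j^-)v(s_j^-)$ on $(s_j^-,t_j]$, and let $\hat v=v$ elsewhere. Then $\hat v\in\mathfrak M$ and $\|\hat v-v\|=o(1)$. The difference $\mathcal T\hat v-v$ solves the problem of Lemma \ref{linear} with $\varphi=0$ and $|\psi|\le f_*$. Its jump data are $o(1)$ by Lemma \ref{window}(i). Thus $\|\mathcal T\hat v-\hat v\|=o(1)$.

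Choose $\rho_0>0$, depending only on $\kappa$ and the structural constants, so that $\|w-v\|\le2\rho_0$ implies
\begin{equation}\label{margin}
\|w\|\le\rho-\kappa/2,\qquad |J_j^k(w(t_j))|_\alpha\le\rho-\kappa/2\quad(0\le k\le n_j).
\end{equation}
By Lemma \ref{window}(i), $d(w)=0$ on $\mathfrak B=\{w\in\mathfrak M:\|w-\hat v\|\le\rho_0\}$. So $\mathcal T$ maps $\mathfrak B$ into itself and is a contraction there. Its fixed point satisfies $\|w-v\|=o(1)$.

It remains to check that the corresponding function $u$ stays in $U$ within each window. On the first and last arcs, the estimates leading to (\ref{norm}) give
$$u(s_j^-+r)=w(s_j^-+\min\{r,\eta\})+o(1),\qquad u(T_{j,n_j}+r)=w(t_j+\min\{r,\eta\})+o(1).$$
On the intermediate arcs, $u=J_j^k(w(t_j))+o(1)$ by (\ref{short}). Now (\ref{margin}) shows that $u$ takes values in $U$. The formulas for $y_{j,k}$ and $x_{j,k}$ follow from Lemma \ref{window}(i). \hfill$\square$
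\end{proof}

We can now prove the first main result.

\begin{thm}\label{main}
Assume (H1)--(H4), (\ref{range}), and (H5) for $n_j\equiv1$. Suppose that
\begin{equation}\label{small}
K_1L_f+K_2L_g<1,\qquad K_1f_*+K_2g_*<\rho.
\end{equation}
There is $N_0>0$, depending only on the structural constants, such that the following holds whenever $N\le N_0$ and (NB) is satisfied.

1) System (\ref{eq}), (\ref{imp}) has exactly one solution $u_*:\R\to U$, and this solution is W-almost periodic in $X^\alpha$.

2) Suppose that the evolution operator $V$ of the homogeneous problem (\ref{lin}) satisfies $\|V(t,s)\|\le M'e^{-\beta(t-s)}$ in $L(X^\alpha)$ for $t\ge s$, with $\beta>0$. Then $u_*$ is exponentially stable. More precisely, let $T_j^*$ be its hits. There are $C',\beta',\eps_0>0$ such that, if $\inf_j|s-t_j|\ge\theta/4$ and $|\xi|_\alpha\le\eps_0$, the solution with $u(s)=u_*(s)+\xi$ exists for all $t\ge s$ and
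$$|u(t)-u_*(t)|_\alpha\le C'\Bigl(1+\frac1{\inf_j|t-T_j^*|}\Bigr)e^{-\beta'(t-s)}|\xi|_\alpha.$$
\end{thm}

\begin{proof}
1) Consider the map that sends a piecewise continuous $U$-valued function $v$ to the solution of (\ref{lin}) with $\varphi=f(\cdot,v)$ and $\zeta_j=g_j(v(t_j))$. By (\ref{small}), it is a contraction of this set of functions into itself. Its fixed point solves (\ref{limit}), and $\|v\|\le\rho-\kappa$ with $\kappa=\rho-K_1f_*-K_2g_*$. Since $v_{j,0}=v(t_j)$ and $v_{j,1}=v(t_j+0)$, Theorem \ref{model} gives a unique model trajectory $u_*$, and it is W-almost periodic.

By the uniqueness in Lemma \ref{window}, $T_{j,1}$ is its first hit of $\Gamma_j$. By (NB), there is no later hit. So $u_*$ is a solution. Conversely, by (NB), every solution $\R\to U$ has itinerary $n_j\equiv1$, and is therefore a model trajectory.

2) Let $w_*$ be the fixed point corresponding to $u_*$. We may assume that $\|w_*-\hat v\|\le\rho_0/2$. Because $V$ decays exponentially, the bounded solution in Lemma \ref{linear} vanishes on every half-line $(-\infty,r]$ on which the data vanish.

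Allow functions in $\mathfrak M$ to have one more jump, at $s$. Consider those $w$ for which $w=w_*$ on $(-\infty,s]$ and $\|w-w_*\|\le\rho_0/2$. For small $\xi$, the map $w\mapsto\mathcal Tw+{\bf 1}_{(s,\infty)}V(\cdot,s)\xi$ is a contraction of this set into itself. Let $w$ be its fixed point and $z=w-w_*$. Then $\|z\|\le M'|\xi|_\alpha/(1-L)$. As above, $w$ yields the solution $u$ with values in $U$ for $t\ge s$.

Let $r>s$ lie outside the closed windows. For $t\ge r$, the function $z(t)-V(t,r)z(r)$ is the response to the differences of the data after the moment $r$. The proof of (\ref{contr}) therefore gives
$$|z(t)|_\alpha\le\bigl(M'e^{-\beta(t-r)}+L\bigr)\sup_{t'\ge r}|z(t')|_\alpha.$$
Iterating this, we obtain $|z(t)|_\alpha\le C'e^{-\beta'(t-s)}|\xi|_\alpha$. This proves the assertion outside the windows.

In the $j$-th window, the hit $T_j$ of $u$ satisfies $|T_j-T_j^*|\le C|z(s_j^-)|_\alpha$. If $|t-T_j^*|\ge2|T_j-T_j^*|$, the required bound follows from Lemmas \ref{flow}(a),(c) and \ref{window}(ii). Otherwise it follows from $|u(t)-u_*(t)|_\alpha\le2\rho$. \hfill$\square$
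\end{proof}

Theorem 8 of \cite{HPTT} corresponds to $B_j=0$ and $\nu=1$. In the notation of that theorem and its proof, $L_f,L_g,N\le N_1$, $f_*,g_*\le M_0+N_1\rho$ and $(K_1+K_2)M_0<\rho$. So (\ref{small}) holds for small $N_1$. Taking $\gamma=\alpha$, we see that the assumption that $g_j(U)$ is bounded in $D(A)$, or even contained in it, is not needed.

We turn to beating. Condition (NB) is no longer assumed.

\begin{thm}\label{beat}
Assume (H1)--(H4) with $\nu>\alpha$ and $\gamma>\alpha$. Let $n$ be a sequence with values in $\{1,\dots,m\}$ for which (H5) holds and $K_1L_f+K_2\ell_m<1$. Let $\kappa>0$. There are $D,N_0>0$, depending only on $\kappa$ and the structural constants, such that the following holds for $N\le N_0$, with $\delta$ given by (\ref{delta}), or $\delta=0$ if $m=1$.

1) There is at most one $\delta$-separated solution $u:\R\to U$ with itinerary $n$.

2) If $n$ is periodic, then $u$ is W-almost periodic in $X^\alpha$. Conversely, if $u$ is Stepanov almost periodic in $X^\alpha$ and its jumps are bounded away from zero in $X^\alpha$, then $n$ is periodic.

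3) The solution $u$ exists if (\ref{limit}) has a solution with $\|v\|\le\rho-\kappa$ and $|v_{j,k}|_\alpha\le\rho-\kappa$ such that, for all $j$,
\begin{equation}\label{sign}
\tau_j(v_{j,k})-\tau_j(v_{j,k-1})\ \left\{\begin{array}{ll}\ge\kappa N,&1\le k<n_j,\\ \le-\kappa N,&k=n_j.\end{array}\right.
\end{equation}
\end{thm}

\begin{proof}
Assertion 1) and the first half of 2) follow from Theorem \ref{model}(a),(b).

For the converse in 2), we may assume that $m\ge2$. Let $c>0$ be a lower bound for the jumps. The points $x_{j,k}$ are bounded in $X^\gamma$. By (\ref{sg}) and Lemma \ref{flow}(a), there is $d\in(0,\min\{\delta/4,\theta/8\})$ such that $u$ oscillates by less than $c/8$ on every jump-free interval of length at most $2d$.

Let $r>\Theta$ be a Stepanov almost period for which $z=u(\cdot+r)-u$ satisfies $\int_{S-d}^{S+d}|z|_\alpha\,dt<cd/2$ for all $S$. Suppose that one of $u$ and $u(\cdot+r)$ jumps at $S$, while the other has no jump in $[S-d,S+d]$. Then $|z(S+s)-z(S-s)|_\alpha\ge c/2$ for $0<s<d$, which contradicts the integral bound.

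Hence the jumps of the two functions are matched by an increasing bijection that moves points by at most $d$. Consecutive hits of the same surface are at most $\theta/4$ apart, whereas hits of different surfaces are at least $3\theta/4$ apart. The bijection therefore preserves the grouping of hits by surfaces. So $n_{j+q}=n_j$ for some $q$ and all $j$, and $q\ne0$ because $r>\Theta$.

For 3), let $u$ be the model trajectory from Theorem \ref{model}(c). Fix $j$ and omit it from $T_{j,k},x_{j,k},y_{j,k}$. We show that $T_1,\dots,T_{n_j}$ are exactly the hits of $\Gamma_j$. We know that $T_1$ is the first hit. Suppose that $T_k$ is a hit, so that $T_k=\tau_j(y_k)=\tau_j(v_{j,k-1})+o(1)N$. By (\ref{short}),
$$\tau_j(\Phi(t,T_k,x_k))-T_k=\tau_j(v_{j,k})-\tau_j(v_{j,k-1})+o(1)N,\qquad 0\le t-T_k\le2h_0.$$
No hit of $\Gamma_j$ is possible after this interval.

If $k<n_j$, the right-hand side is at least $\kappa N/2$. This exceeds $\delta$, because $\delta/N\to0$ as $N\to0$. Thus the equation for $T_{k+1}$ in (\ref{rec}) is precisely the hitting condition, and its unique root is the next hit. If $k=n_j$, the right-hand side is negative, so there is no further hit. \hfill$\square$
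\end{proof}

\begin{example}
{\rm Consider the logistic equation with immigration and pointwise harvesting,
\begin{eqnarray*}
& & u_t=u_{\xi\xi}+a(t)u-b(t)u^2+h(t,\xi),\qquad u(t,0)=u(t,\pi)=0,\\
& & u(t+0,\xi)=c_j(\xi)u(t,\xi)\quad\mbox{when}\quad t=t_j+b_j\int_0^\pi u^2d\xi.
\end{eqnarray*}
Take $X=L_2(0,\pi)$ and $\alpha=1/2$, so that $X^\alpha=H_0^1(0,\pi)$. Let $a,b:\R\to\R$ and $h:\R\to X$ be Lipschitz and Bohr almost periodic, and let the mean value of $a$ be less than $1$. Let $\{t_j\}$ be strongly almost periodic with $t_{j+1}-t_j\ge\theta$. Let $b_j\ge0$ and $c_j\in H^1(0,\pi)$ be almost periodic sequences with $0\le c_j\le1$. The jump $(c_j-1)u$ need not belong to any $X^\gamma$ with $\gamma>1/2$, even when $u$ is smooth.

Put $A_1=-a(t)I$, $B_ju=(c_j-1)u$ and $g_j=0$. The norm of $V(t,s)$ in $L_2$ is at most $\exp\int_s^t(a(r)-1)dr$. Smoothing between impulses then gives exponential decay in $H_0^1$. Since $L_f=O(\rho)$ and $f_*\le O(\rho^2)+\sup_t|h(t)|$, condition (\ref{small}) holds if $\rho$ is small and $\sup_t|h(t)|\le\rho/(2K_1)$.

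The jumps do not increase $\int u^2d\xi$, and the time derivative of this integral is bounded along solutions in $U$. So (NB) holds when $\sup_jb_j$ is small. For small $\sup_jb_j$, Theorem \ref{main} gives a unique solution $\R\to U$, and it is W-almost periodic and exponentially stable.}
\end{example}

\begin{example}
{\rm In the same spaces, consider $u_t=u_{\xi\xi}$ with the jumps $u\mapsto u+d_j$ on the surfaces
$$\tau_j(u)=\bar t_j-\eps(p(u)-m+1)^2,\qquad p(u)=\int_0^\pi u(\xi)\sin\xi\,d\xi.$$
Let $\{d_j\}$ be almost periodic in $H^2\cap H^1_0$, with $p(d_j)=1$. Let $\{\bar t_j\}$ be strongly almost periodic, with $\bar t_{j+1}-\bar t_j\ge\ln(4m+1)$. Here $L_f=\ell_m=0$.

For $n_j\equiv m$, system (\ref{limit}) is linear and has a bounded solution $v$. Fix $\rho$ large. Since $p'=-p$ between jumps, $p_j=p(v(t_j))\in(0,1/4]$. Moreover,
$$\tau_j(v_{j,k})-\tau_j(v_{j,k-1})=\eps\bigl(2(m-k)-1-2p_j\bigr).$$
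This is at least $\eps/2$ for $k<m$, and at most $-\eps$ for $k=m$. We can take $N$ proportional to $\eps$, so (\ref{sign}) holds with $\kappa$ independent of $\eps$. By Theorem \ref{beat}, for small $\eps>0$ there is a W-almost periodic solution that hits every surface exactly $m$ times.}
\end{example}

\section{Sharpness of the hypotheses}\label{sharp}

\begin{thm}\label{counter}
In each of the following assertions, $N$ can be taken arbitrarily small while the structural constants stay fixed.

(a) There is a scalar system with $f=0$, $B_j=0$, $g_j=1$ that satisfies all the hypotheses of Theorem \ref{main} except (NB), and has no Besicovitch almost periodic solution in $U$.

(b) Let $\nu\in(0,1]$ and $\gamma\in[\alpha,1)$ violate (\ref{range}). There is a system that satisfies all the other hypotheses of Theorem \ref{main} and has two distinct periodic solutions in $U$.

(c) Let $\alpha<\gamma<1$. There is a system satisfying the hypotheses of Theorem \ref{beat} that has two distinct periodic $cN^{1/(1-\sigma)}$-separated solutions with itinerary $n_j\equiv2$. Here $c>0$ does not depend on $N$.

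(d) Uniqueness in Theorem \ref{main} can fail if $K_1L_f+K_2L_g=1$, both when $L_g=0$ and when $L_f=0$.
\end{thm}

\begin{proof}
Throughout, $\beta=\ln10$, $B_j=0$, and $\eps>0$ is small.

(a) Take $x'+\beta x=0$, $\alpha=0$, $g_j=1$ and $\rho=4$. Then $K_2=10/9$. For $j\ne0$, let $v_2(j)$ be the exponent of $2$ in $j$. Put $c_j=(-1/2)^{v_2(j)}$ and $c_0=0$. This sequence is almost periodic, since a shift by a multiple of $2^k$ changes it by at most $2^{1-k}$.

Choose Lipschitz functions $b_1:\R\to[-1,1]$ and $b_2:\R\to[0,1]$ such that
\begin{eqnarray*}
& & b_1=0\ \mbox{on}\ (-\infty,1/2],\qquad b_1=1\ \mbox{on}\ [1,1.13],\qquad b_1=-1\ \mbox{on}\ [1.19,\infty),\\
& & b_2=0\ \mbox{on}\ (-\infty,3/2],\qquad b_2=1\ \mbox{on}\ [7/4,\infty).
\end{eqnarray*}
Set $\tau_j(x)=j+\eps(c_jb_1(x)-2b_2(x))$.

Let $u:\R\to U$ be a solution. It is the sum of the terms $10^{S-t}$ over its hits $S<t$, so $u\ge0$. Hits of $\Gamma_j$ occur only for $|t-j|\le3\eps$. In this range, $u<0.41$ before the first hit. So the first hit is at $t=j$. A second hit can occur only at $j+s_j$ with $0<s_j\le\eps$. After it, $u>7/4$ and $\tau_j(u)<j$ in the rest of the range. Thus $n_j\in\{1,2\}$.

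After the last hit of $\Gamma_j$, we have $u(t)=a_j10^{j-t}$, where
$$a_j=a_{j-1}/10+1+(n_j-1)10^{s_j}.$$
The sequence $a_j$ is bounded. Hence $a_j\in[1,1.23]$ if $n_j=1$, and $a_j\in[2,2.3]$ if $n_j=2$. Accordingly, $u(j+0)=1+a_{j-1}/10$ lies in $[1.1,1.123]$ if $n_{j-1}=1$, and in $[1.2,1.23]$ if $n_{j-1}=2$.

Put $\omega_j=3-2n_j\in\{1,-1\}$. On the arc following the first hit, $b_1(u)=\omega_{j-1}$ and $b_2(u)=0$ for $t\le j+3\eps$. So a second hit occurs exactly when $c_j\omega_{j-1}>0$. This means that $\omega_j=(-1)^{1-v_2(j)}\omega_{j-1}$ for $j\ge1$. The sum of binary digits changes by $1-v_2(j)$ from $j-1$ to $j$. Therefore $\{\omega_j\}_{j\ge0}$ is, up to sign, the Thue--Morse sequence, and
\begin{equation}\label{TM}
\sum_{j=0}^{2^k-1}\omega_jz^j=\omega_0\prod_{i=0}^{k-1}(1-z^{2^i}).
\end{equation}

Consider the functionals
$$\mathcal L_k\varphi=2^{-k}\sum_{j=0}^{2^k-1}\omega_j\int_{1/4}^{3/4}10^s\varphi(j+s)\,ds,\qquad k\ge1.$$
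Half of the signs are positive, so $\mathcal L_ku\le(1.23-2)/4<-1/6$. On the unit circle, $\max|1-z||1-z^2|<4$. By (\ref{TM}), $\mathcal L_k\varphi\to0$ for every trigonometric polynomial $\varphi$. Finally, $\limsup_k|\mathcal L_k\varphi|$ is bounded by a constant times the Besicovitch seminorm of $\varphi$. Hence $u$ is at a positive distance from the trigonometric polynomials in that seminorm.

\vspace{1mm}
In (b) and (c), we take $X=\R\times\ell_2$, $x=(p,z)$, $A_1=0$ and
$$A={\rm diag}(\beta,\lambda_1,\lambda_2,\dots),\qquad \lambda_k=2^{k+1}\pi.$$
We shall have $t_{j+1}-t_j=1$, and $f_*,g_*$ will be bounded independently of the parameters. So we fix $\rho$ large.

\vspace{1mm}
(b) Let $b(r)=-r+\pi^{-1}\sin2\pi r$. Then $b(r+1)=b(r)-1$, $|b'|\le3$, and $b(r)\ge r/4$ on $[0,1/4]$. In both constructions below, each jump adds $1$ to $p$, the derivative $p'$ is bounded in $U$, and
\begin{equation}\label{surf}
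\tau_j(p,z)=j+\eps'b(p-1/9)+\phi(z),\qquad 0<\eps'\le\eps,\quad 0\le\phi\le\eps'/2.
\end{equation}
After a hit at $T$, we then have $\tau_j(u(t))\le T-\eps'/2+C\eps'(t-T)<t$. So (NB) holds. Let $p^T$ be the $1$-periodic solution of $p'+\beta p=0$ with unit jumps at $T+\Z$. It equals $10^{T-t}/9$ on $(T-1,T]$. Condition (\ref{range}) fails in two cases.

{\it Case $\nu\le\alpha$.} Here $\alpha>0$. Take $g_j=(1,0)$ and
$$f(t)=\bigl(0,\{\lambda_k^{-\alpha}(\cos\lambda_kt+\sin\lambda_kt)\}\bigr).$$
The function $f$ is bounded, and it is $\alpha$-H\"older because $\sum_k\lambda_k^{-2\alpha}\min\{1,\lambda_kh\}^2\le Ch^{2\alpha}$. Hence it is $\nu$-H\"older. The $z$-equation has the periodic solution $z(t)=\{\lambda_k^{-1-\alpha}\sin\lambda_kt\}$, and
$$\frac{|z(t)|_\alpha^2}{t^2}=\sum_k\Bigl(\frac{\sin\lambda_kt}{\lambda_kt}\Bigr)^2\to\infty\qquad(t\to0).$$
Choose $h\in(0,\eps/2)$ with $\eps|z(t)|_\alpha\ge t$ on $[0,h]$. In (\ref{surf}), take $\eps'=\eps$ and $\phi(z)=\min\{\eps|z|_\alpha,h\}$. Then $N=O(\eps)$, and $\phi(z(t))\ge t$ for $t\le h$, with equality at $0$ and at $h$.

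For $T\in\{0,h\}$, the function $(p^T,z)$ hits $\Gamma_0$ at $T$. At earlier moments $t=O(\eps)$, we have $0<p^T(t)-1/9\le1/4$, and hence $\tau_0>t$. There is no later hit, by (NB). So both functions are periodic solutions.

{\it Case $\gamma=\alpha$, $\nu<1$.} Take $g_j=(1,\zeta)$, where $\zeta=\{\lambda_k^{-\alpha}/k\}$. Let $z^0$ be the $1$-periodic solution of the homogeneous $z$-equation with jumps $\zeta$ at the integers. On $(0,1)$, we have $|\dot z^0(t)|_\alpha\ge\lambda_ke^{-\lambda_kt}/k$ for every $k$. Integrating over $[\lambda_{k+1}^{-1},\lambda_k^{-1}]$ and summing gives $\int_0^{1/4}|\dot z^0|_\alpha dt=\infty$.

We can therefore choose a $1$-periodic Lipschitz function $\chi:\R\to[0,1]$, vanishing near $\Z$, such that $\mathcal I=\int_0^1\chi|\dot z^0|_\alpha dt>36/\eps^2$. Put $f=(f_1,0)$, where
$$f_1(t,z)=\eps\chi(t)\min\{|z-z^0(t)|_\alpha,\mu\}.$$
Then $L_f\le\eps$ and $|f|\le\mu$. Also, $f$ is Lipschitz in $t$ with a constant independent of $\mu\le1$. Since $\nu<1$, we can fix $\mu>0$ so small that the $\nu$-H\"older constant of $f$ is at most $1$.

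For small $h>0$, put $z^h=z^0(\cdot-h)$. Let $\hat p$ be the $1$-periodic solution of $p'+\beta p=f_1(t,z^h(t))$ with unit jumps at $h+\Z$. The number $r=\hat p(h)-1/9$ tends to zero with $h$. It satisfies
$$r\ge\frac19\int_0^1f_1(t,z^h(t))\,dt,\qquad\mbox{and hence}\qquad \liminf_{h\to0+}\frac rh\ge\frac{\eps\mathcal I}9>\frac4\eps.$$
Fix $h$ with $4h/\eps\le r\le1/4$. In (\ref{surf}), take $\phi=0$ and $\eps'=h/b(r)\le\eps$. Then $(p^0,z^0)$ hits $\Gamma_0$ at $0$, and $(\hat p,z^h)$ hits it at $h$. There are no earlier hits, since $t-\tau_0$ increases strictly along each arc. So both functions are periodic solutions.

\vspace{1mm}
(c) Let $\lambda=\lambda_k$ be large, and let $e_k$ be the $k$-th basis vector of $\ell_2$. Take $f=0$ and $g_j=(1,\lambda^{-\gamma}e_k)$. For $i=1,2$, let $u^i=(p^i,z^i)$ be the $1$-periodic solution of $x'+Ax=0$ with jumps $g_j$ at $j$ and at $j+i/\lambda$. On $(0,i/\lambda]$,
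$$p^i(t)=\frac{10+e^{\beta i/\lambda}}9e^{-\beta t},\qquad \lambda^\alpha z^i_k(t)=\lambda^{-\sigma}e^{-\lambda t}+O(e^{-\lambda}).$$
Put $x^*=u^1(1/\lambda)$. We claim that
\begin{equation}\label{far}
|u^2(t)-x^*|_\alpha>\lambda^{1-\sigma}(t-1/\lambda)/10,\qquad 1/\lambda\le t\le2/\lambda.
\end{equation}
If $t-1/\lambda\ge\lambda^{-3}$, this follows from the $z_k$-component, since $e^{-2}>1/10$. Otherwise it follows from the $p$-component, where the difference is of order $1/\lambda$.

Let $b_3:\R\to[0,1]$ be Lipschitz, equal to $1$ on $[1,3/2]$, and equal to $0$ outside $(1/2,2)$. Define
$$\tau_j(x)=j+b_3(p)\min\{2/\lambda,\ 1/\lambda+10\lambda^{\sigma-1}|x-x^*|_\alpha\}.$$
We can take $N=C\lambda^{\sigma-1}$. For $|t|\le2/\lambda$, the component $p^i$ is close to $2/9$ before the two jumps, to $11/9$ between them, and to $20/9$ after them. Together with (\ref{far}), this shows that $u^i$ hits $\Gamma_0$ exactly at $0$ and $i/\lambda$. Thus $u^1$ and $u^2$ are distinct solutions with itinerary $n_j\equiv2$. Their hits are separated by at least $1/\lambda=(N/C)^{1/(1-\sigma)}$.

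\vspace{1mm}
(d) Let $X=\R$, $\alpha=0$, $\rho=2$, $\tau_j=j$, and $\phi(x)=\max\{-1,\min\{x,1\}\}$. For $x'+x=\phi(x)$ with $g_j=0$, we have $K_1=L_f=1$, and every constant in $[-1,1]$ is a solution. For $x'=\beta x$, take $A=1$, $A_1=-1-\beta$, $f=0$ and $g_j=-0.9\,\phi$. Then $K_2=10/9$ and $L_g=9/10$. For every $|c|\le1$, the function equal to $c10^{t-j}$ on $(j-1,j]$ is a periodic solution. \hfill$\square$
\end{proof}

\end{document}
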